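\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\bq}{\begin{equation}}
\newcommand{\eq}{\end{equation}}
\def\d{\mathrm d}
\def\vp{\mathbf p}
\def\vq{\mathbf q}
\def\vk{\mathbf k}
\def\vr{\mathbf r}
\def\la{\langle}
\def\ra{\rangle}

\begin{document}
\thispagestyle{empty}

\begin{flushright}
Claude. Autonomous unpublished manuscript
\end{flushright}
\vspace{2cm}
\begin{center}
{\Large\bf The ionization of atoms by neutrinos or antineutrinos
from keV to GeV energies}

\vspace{2cm}
{\bf Abstract}
\end{center}

We derive the leading binding corrections to the total neutrino and
antineutrino ionization cross sections of an atom, keeping the electron
correlations and the Coulomb interaction in the final state. There are
two terms: one from forward scattering, which suppresses the cross
section at keV energies, and a positive Doppler term fixed by the total
binding energy $B$. As a result, the cross section does not approach
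the free electron one from below, but overshoots it. For hydrogen it is
8\% below the free value at 10 keV and crosses it at 0.61 MeV for
$\nu_e$ and 1.4 MeV for $\bar\nu_e$. For an atom with $Z$ electrons the
ratio tends to $1+5B/(3Zm_e)$ at high energy. The potential energy term
in the high energy formula now in use is cancelled by the final state
interaction. For argon this changes the correction from less than
$10^{-4}$ to $+2.6\times10^{-3}$.

\clearpage

Neutrino-electron scattering is observed on electrons that are bound in
atoms. At the keV energies of a tritium source \cite{Cadeddu}, the
neutrino wavelength is comparable to the size of the atom and binding
is a large effect. At GeV energies the effect is small, but there the
process serves to normalize neutrino fluxes, and the free cross section
is known to about 0.4\% \cite{Tomalak}. In both cases one needs the
ratio
\bq
R(E)=\frac{\sigma_{\rm ion}(E)}{Z\sigma_0(E)}~,
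\eq
where $E$ is the neutrino energy, $\sigma_{\rm ion}$ the ionization
cross section of an atom with $Z$ electrons, and $\sigma_0$ the cross
section on a free electron of mass $m$ at rest.

An early study of hydrogen-like atoms reported $R\simeq2$--3 near
$E\sim Z\alpha m$ \cite{Gaponov}. Gounaris, Paschos and Porfyriadis
\cite{GPP} folded an off-shell amplitude with atomic momentum
distributions, using plane waves for the ejected electron. For H, He
and Ne they found that $R$ approaches 1 from below and is within 5\% of
it above 10 keV. The Coulomb field in the final state was later
included analytically at small energy transfer \cite{KSV}, in many-body
calculations for germanium \cite{Chen}, and with Dirac central field
orbitals for H, He, Ne and Ar \cite{Whittingham}. The last of these
studies found strong suppressions of the electron spectra at energies
of order 10 keV.

For $E\gg m$, Plestid and Wise \cite{PW1} obtained for any atom
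\bq
R=1+\frac{1}{Zm}\Big\la\frac53T+V_1+2V_2\Big\ra~, \label{PW}
\eq
where $T$, $V_1$ and $V_2$ are the kinetic, electron-nucleus and
electron-electron energies. They argued in \cite{PW2} that final state
interactions leave this unchanged. It is the formula used in current
applications \cite{Template}, and for argon it gives $|R-1|<10^{-4}$.

Below we derive one formula, eq.~(\ref{main}), which contains both
regimes and the energies in between. It holds for the correlated ground
state and the fully interacting final states, and comes with an
estimate of the remainder. It shows that the inequality $R<1$ is
reversed at energies of order $m$, and that the term $V_1+2V_2$ should
be absent from (\ref{PW}).

Several ideas are borrowed. The cancellation of binding against the
final state potential is known from bound muon decay \cite{Uberall},
and the appearance of the kinetic energy alone from inclusive heavy
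quark decays \cite{HQE}. The use of the virial theorem follows
\cite{PW1}. The forward region is treated by the closure method of
X-ray and charged particle scattering \cite{Bethe}. Throughout, the
nucleus is infinitely heavy, $e^+e^-$ production is not counted as
ionization, and radiative corrections are omitted from both
$\sigma_{\rm ion}$ and $\sigma_0$.

\vspace{1cm}

The interaction is
\bq
{\cal L}=-\frac{G_F}{\sqrt2}\,[\bar\nu\gamma^\mu(1-\gamma_5)\nu]\,
[\bar e\gamma_\mu(g_V-g_A\gamma_5)e]~,
\eq
with $g_V=\frac12+2s_W^2$ and $g_A=\frac12$ for $\nu_e$. We write
$g_\pm=g_V\pm g_A$ and use $s_W^2=0.23$ in numerical values.
Antineutrino results follow from $g_A\to-g_A$, and the other flavours
from lowering both couplings by one.

We start with free electrons. In terms of $y=2E/m$ and $z=1/(1+y)$, the
cross section at rest is
\bq
\sigma_0=\frac{G_F^2m^2}{4\pi}\Big\{g_+^2(y-1+z)
+\frac{g_-^2}{3}(y-z^2+z^3)-g_+g_-(1-z)^2\Big\}~. \label{free}
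\eq
If the electron has momentum $\vp$ and energy
$\varepsilon=\sqrt{m^2+p^2}$, Lorentz invariance gives the rate per
unit neutrino flux as
\bq
\Gamma(\vp)=\frac m\varepsilon\,x\,\sigma_0(xE)~,\qquad
x=\frac{\varepsilon-\vp\cdot\hat\vk}{m}~,
\eq
where $\vk$ is the neutrino momentum. To second order in $p$, the
averages of $x-1$ and $(x-1)^2$ over directions are $p^2/2m^2$ and
$p^2/3m^2$. The averaged rate is therefore
\bq
\bar\Gamma=\sigma_0+\frac{p^2}{2m^2}\,\Delta+O(p^4)~,\qquad
\Delta=\frac{5E\sigma_0'+E^2\sigma_0''}{3}~. \label{Doppler}
\eq
Inserting (\ref{free}), we find $\Delta=G_F^2m^2D(y)/4\pi$, with
\begin{align}
D&=g_+^2D_1+g_-^2D_2-g_+g_-D_3~, \label{D}\\
D_1&=\tfrac13(5y-3z+z^2+2z^3)~,\nonumber\\
D_2&=\tfrac19(5y+4z^2-z^3-15z^4+12z^5)~,\nonumber\\
D_3&=2z(1-z)^2(1+z)~.\nonumber
\end{align}
The function $D$ vanishes at $y=0$ and grows linearly at large $y$. It
is also strictly increasing. Indeed, the derivatives with respect to
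$y$ obey, for $0<z<1$,
\begin{align*}
D_1'&=\tfrac13(1-z)(5+5z+8z^2+6z^3)>6z^2(1-z)~,\\
D_2'&=\tfrac19(1-z)(5+5z+5z^2-3z^3+60z^5)>\tfrac13z^2(1-z)(4+20z^3)~,\\
|D_3'|&=2z^2(1-z)\,|4z^2+z-1|\le2z^2(1-z)\max(1,4z^2)~.
\end{align*}
Thus $D_1'$ and $D_2'$ both exceed $|D_3'|/2$, and $D'>0$ follows from
$2|g_+g_-|\le g_+^2+g_-^2$.

\vspace{0.5cm}

We now consider the atom. The expansion parameter is $v=Z\alpha$, and
we take $mv\lesssim E\lesssim m$, where the upper limit may be any
fixed multiple of $m$. The electrons are described by
\bq
H=\sum_jK(p_j)+V~,\qquad
V=-\sum_j\frac{Z\alpha}{r_j}+\sum_{i<j}\frac{\alpha}{r_{ij}}~,
\label{H}
\eq
with $K=\varepsilon-m$. For a momentum transfer $\vq=\vk-\vk'$ their
weak current is
\bq
J^\mu=\sum_je^{i\vq\cdot\vr_j}\,t^\mu(\vp_j)~,\qquad
t^\mu(\vp)=\bar u(\vp+\vq)\gamma^\mu(g_V-g_A\gamma_5)u(\vp)~,
\label{J}
\eq
where $u^\dagger u=1$ and $t^\mu$ is a $2\times2$ spin matrix.

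Equations (\ref{H}, \ref{J}) omit the spin-orbit, Darwin and virtual
pair terms, all of which involve the electric field rather than the
potential. They also omit transverse photon exchange with the slow
spectator electrons. By the usual power counting, these are energies of
order $mv^3$ at most, even for a fast struck electron. Acting over the
collision time $1/q$, they change the cross section by
$O(G_F^2v^3mE)$, which is within the error found below. Once
(\ref{H}, \ref{J}) are adopted, the Coulomb interaction $V$ is kept to
all orders.

Let $\Psi$ be the ground state, $H\Psi=-B\Psi$, and put $\Omega=H+B$.
Expectation values are averaged over the spin and orbital orientations
of the ground term. Let $P$ project on all states below the first
ionization threshold.\footnote{Every state above this threshold is
counted as ionized. If $P$ is restricted to the ground term, our
formulae give the sum of ionization and excitation.} With
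$\ell^\mu=\bar u_L(\vk')\gamma^\mu u_L(\vk)$ formed from neutrino
spinors of unit norm,
\bq
\sigma_{\rm ion}=2G_F^2\int\frac{\d^3q}{(2\pi)^2}\,
\big\la(\ell\cdot J)^\dagger\,(1-P)\,\delta(E-|\vk-\vq|-\Omega)\,
(\ell\cdot J)\big\ra~. \label{golden}
\eq

As is customary in inclusive expansions, we average over a smooth
normalized spectrum $\phi(E)$, of arbitrary but fixed relative width.
This average is understood on both sides of the results below. We may
also average over the direction of $\vk$. At fixed $\vq$ we have
$\d^3k=E(E-\omega)\,\d E\,\d\omega\,\d\varphi/q$, where
$\omega=E-|\vk'|$ and $\varphi$ is the azimuth around $\vq$. Then
\begin{align}
\sigma_{\rm ion}&=\int\frac{\d^3q}{(2\pi)^2}\,
\big\la J_\mu^\dagger\,(1-P)\,W^{\mu\nu}(\Omega)\,J_\nu\big\ra~,
\label{sigmaW}\\
W^{\mu\nu}(\omega)&=\frac{G_F^2}{2\pi q}\int_{(q+\omega)/2}^\infty
\d E\,\phi(E)\,\frac{E-\omega}{E}\int_0^{2\pi}\d\varphi\,
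\ell^{\mu*}\ell^\nu~. \label{W}
\end{align}
Kinematics requires $\omega<q$. Since $\Omega\ge0$ on physical states,
we are free to use (\ref{W}) for $-q/2<\omega<q$ and to set $W=0$
elsewhere, so that only $q\lesssim E$ contributes. The tensor
$E(E-\omega)\ell^{\mu*}\ell^\nu$ is bilinear in $k$ and $k'$. After the
$\varphi$ integration it is a quadratic polynomial in $E$, $\omega$,
$q$ and $\vk\cdot\hat\vq=(q^2+2E\omega-\omega^2)/2q$.
Hence\footnote{The constants implied by $\lesssim$ and $O$ may depend
on $Z$, on the shape of $\phi$ and on the upper limit for $E/m$, but
not otherwise on $\alpha$, $q$ or $E$.}
\bq
|\partial_\omega^nW^{\mu\nu}|\lesssim G_F^2/q^{n+1}
\qquad{\rm for}\quad-q/2<\omega<q~. \label{smooth}
\eq

The estimates require one property of the ground state. The momentum
distribution $n(p)$ of an electron is concentrated at $p\sim mv$, and
the Coulomb singularity gives it the tail\footnote{For $p\ll m$ this is
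the well known $p^{-8}$ law \cite{Kimball}. For $p\gg m$ the exponent
receives an $O(v)$ correction, which does not affect the convergence of
the moments we use.}
$n(p)\lesssim m^3v^5/(p^4K^2)$. With $b(p)=\min(p/m,1)$, it follows
that
\bq
\la b^2\ra\lesssim v^2~,\qquad\la p^2b^2\ra\lesssim m^2v^4~,\qquad
\la K^2b^2\ra\lesssim m^2v^5~, \label{moments}
\eq
and, for $mv\lesssim q\lesssim m$,
\bq
\|\theta(p-q/2)\Psi\|\lesssim\Big(\frac{mv}{q}\Big)^{5/2},\qquad
\|\theta(p-q/2)\,b\,\Psi\|\lesssim\frac qm\Big(\frac{mv}{q}\Big)^{5/2}.
\label{tails}
\eq
The bounds (\ref{moments}) remain true when the two factors refer to
different electrons, as one sees by replacing both momenta by the
larger one.

\vspace{0.5cm}

The main step is to remove $\Omega$ from (\ref{sigmaW}). The weak
vertex is local, so $e^{i\vq\cdot\vr_j}$ commutes with $V$, and we have
exactly
\bq
\Omega\,e^{i\vq\cdot\vr_j}=e^{i\vq\cdot\vr_j}\,[\Omega+U(\vp_j)]~,\qquad
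U(\vp)=\varepsilon(\vp+\vq)-\varepsilon(\vp)~. \label{shift}
\eq
Here $U$ is the energy transfer to a free electron on its mass shell.
It obeys $|U(\vp)-U(0)|\le2q\,b(p)$. For the individual terms of $J$,
we let $\Omega$ act on wave functions that need not be antisymmetric.

Let $w(\vp_j)$ be a spin matrix for electron $j$, such that
$\delta w=w(\vp_j)-w(0)$ satisfies $|\delta w|\le c\,b(p_j)$. Because
$H$ is spin independent, $\Omega\,w(0)\Psi=0$. Therefore
\begin{align}
\|\Omega\,w\Psi\|&\le\sum_i\|K(p_i)\,\delta w\Psi\|
+B\,\|\delta w\Psi\|+\|V\delta w\Psi\|\nonumber\\
&\lesssim c\,(mv^{5/2}+mv^3+mv^3)~. \label{key}
\end{align}
We have used (\ref{moments}), and in the last term also Hardy's
inequality $\|\psi/r\|\le2\|\vp\,\psi\|$. The point of (\ref{key}) is
that the result is smaller than the binding energy $mv^2$.

We apply it to $w=e^{-isU}t^\mu$. The spinors vary on the scale $m$, so
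here $c\lesssim1+q|s|$. The identity
\bq
e^{-i\tau(\Omega+U)}-e^{-i\tau U}
=-i\int_0^\tau\d s\;e^{-i(\tau-s)(\Omega+U)}\,\Omega\,e^{-isU}
\eq
then gives
\bq
\big\|\big[e^{-i\tau(\Omega+U)}-e^{-i\tau U}\big]t^\mu\Psi\big\|
\lesssim|\tau|\,(1+q|\tau|)\,mv^{5/2}~.
\eq
Let $f(\omega)$ be supported in an interval of length $O(q)$, with
$|f^{(n)}|\lesssim q^{-n}$. Its Fourier transform decays rapidly for
$|\tau|\gg1/q$, and integration over $\tau$ yields
\bq
\big\|[f(\Omega+U)-f(U)]\,t^\mu\Psi\big\|\lesssim v^{5/2}\,m/q~.
\label{f}
\eq

The function $W$ is not quite of this form, since it jumps at
$\omega=q$ and $\omega=-q/2$. For $q\lesssim m$, however, both points
lie at a distance of order $q$ from $U(0)$. Choose a cutoff
$\chi(\omega)$, smooth on the scale $q$, which equals 1 in an interval
of length of order $q$ around $U(0)$ and vanishes before the jumps.
Then (\ref{f}) applies to $\chi$ and to $qW\chi/G_F^2$. The operator
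$1-\chi(U)$ vanishes unless $p\gtrsim m$, so
$\|[1-\chi(U)]t^\mu\Psi\|\lesssim v^{5/2}$. By (\ref{f}), the same
vector with $\Omega+U$ in place of $U$ has norm $O(v^{5/2}m/q)$. These
two bounds control the remaining piece $W(1-\chi)$. With (\ref{shift})
we conclude that, in norm,
\bq
W^{\mu\nu}(\Omega)J_\nu\Psi=\sum_je^{i\vq\cdot\vr_j}\,
W^{\mu\nu}\big(U(\vp_j)\big)\,t_\nu(\vp_j)\Psi
+O\Big(\frac{G_F^2v^{5/2}m}{q^2}\Big)~. \label{onshell}
\eq
After the $\vq$ integration, this error contributes
$O(G_F^2v^{5/2}mE)$ to the cross section.

\vspace{0.3cm}

The cross section now separates into three parts. The first consists of
the terms in which $J^\dagger$ and $J$ act on the same electron. The
exponentials cancel, and what is left is the rate $\Gamma(\vp)$ for a
free electron, averaged over $n(p)$.\footnote{The restriction
$\omega>-q/2$ matters only for $p>m/2$, because $U\ge-qp/m$. Since
$\Gamma\lesssim G_F^2E^2\varepsilon^2/m^2$, this region contributes
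$O(G_F^2E^2v^5)$ by (\ref{moments}).} Using (\ref{Doppler}) and the
virial theorem $\sum_j\la p_j^2/2m\ra=B\,[1+O(v^2)]$, this part is
\bq
Z\sigma_0+\frac Bm\,\Delta+O(G_F^2E^2v^4)~. \label{diag}
\eq

The second part consists of the terms with two different electrons. In
these we make the static replacements
\bq
t^0\to g_V~,\qquad t^a\to-g_A\sigma^a~,\qquad W\to W(0)~.
\label{static}
\eq
Since $|U|\le q(p+q)/m$, each has a relative error of order $b(p)+q/m$
at most. Each of the two electrons has momenta differing by $\vq$ in
the bra and in the ket, so one of these momenta exceeds $q/2$. The
Schwarz inequality with (\ref{moments}, \ref{tails}) then bounds the
total error by
\bq
G_F^2\int_0^{O(E^2)}\!\d q^2\,\Big(v+\frac qm\Big)
\min\Big\{1,\Big(\frac{mv}{q}\Big)^{5/2}\Big\}
\lesssim G_F^2v^{5/2}m^{3/2}E^{1/2}~. \label{err2}
\eq

The third part is the term containing $P$, for which we return to
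(\ref{sigmaW}). On the range of $P$ we have $\Omega\lesssim mv^2$.
Writing $\sum_jK(p_j)=\Omega-B-V$ and using Hardy's inequality gives
$\|K(p_j)P\|\lesssim mv^2$, and hence
$\|\theta(p_j-q/2)P\|\lesssim(mv/q)^2$. Splitting the momenta at $q/2$
as before, we get
\[
\|PJ\Psi\|\lesssim\mu~,\qquad
\|P(J-J_{\rm static})\Psi\|\lesssim(v+q/m)\,\mu~,\qquad
\mu=\min\{1,(mv/q)^2\}~.
\]
By (\ref{smooth}), replacing $W(\Omega)$ by $W(0)$ costs a relative
error $mv^2/q$. The replacements (\ref{static}) therefore change this
part by
\bq
G_F^2\int\d q^2\,\Big(v+\frac qm+\frac{mv^2}{q}\Big)\mu^2
\lesssim G_F^2m^2v^3~. \label{err3}
\eq

In the static terms, the spin average removes the vector-axial
interference and selects the trace over the spatial indices. At
$\omega=0$ we have $|\ell^0|^2=1-q^2/4E^2$ and
$\sum_a|\ell^a|^2=1+q^2/4E^2$. The second and third parts thus add up
to $-\sigma_h$, where
\bq
\sigma_h=\frac{G_F^2}{2\pi}\int_0^{4E^2}\!\d q^2
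\Big[g_V^2\Big(1-\frac{q^2}{4E^2}\Big)h_V
+g_A^2\Big(1+\frac{q^2}{4E^2}\Big)h_A\Big]~, \label{hole}
\eq
\begin{align}
h_V(q)&=\Big\|P\sum_je^{i\vq\cdot\vr_j}\Psi\Big\|^2
-\sum_{i\ne j}\big\la e^{i\vq\cdot\vr_{ij}}\big\ra~,\nonumber\\
h_A(q)&=\frac13\sum_a\Big\|P\sum_j\sigma_j^ae^{i\vq\cdot\vr_j}\Psi\Big\|^2
-\frac13\sum_{i\ne j}\big\la\sigma_i\cdot\sigma_j\,
e^{i\vq\cdot\vr_{ij}}\big\ra~. \label{h}
\end{align}
These functions may be evaluated with nonrelativistic wave functions.
For $mv\lesssim E\lesssim m$, the error (\ref{err2}) dominates all the
others, and we arrive at
\bq
\boxed{\;\sigma_{\rm ion}=Z\sigma_0+\frac{B}{3m}
\big(5E\sigma_0'+E^2\sigma_0''\big)-\sigma_h
+O\big(G_F^2v^{5/2}m^{3/2}E^{1/2}\big)\;} \label{main}
\eq
The two corrections are of order $G_F^2v^2E^2$ and $G_F^2v^2m^2$. The
remainder is smaller than the second of these by a factor
$(vE/m)^{1/2}$.

The bounds used above also show that $h_V$ and $h_A$ fall at least as
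fast as $q^{-5/2}$. The integrals
\bq
C_{V,A}=\int_0^\infty\d q^2\,h_{V,A}(q)=O(m^2v^2)
\eq
therefore converge, and $\sigma_h$ becomes constant for $E\gg mv$. At
energies of order $m$, eq.~(\ref{main}) reduces to
\bq
\sigma_{\rm ion}-Z\sigma_0=\frac{G_F^2}{4\pi}
\Big[mB\,D(y)-2\big(g_V^2C_V+g_A^2C_A\big)+O(m^2v^{5/2})\Big]~.
\label{cross}
\eq
Since $D$ increases from zero without bound, the leading term is
positive at large enough $y$ for every atom. If $g_V^2C_V+g_A^2C_A>0$,
it changes sign exactly once, at an energy of order $m$. At large $y$
we have $\Delta/\sigma_0\to5/3$, so that
\bq
R\;\longrightarrow\;1+\frac{5B}{3Zm}~. \label{high}
\eq

\vspace{0.5cm}

We next evaluate these expressions for H, He and Ne. For hydrogen there
are no pair terms, and $h_V=h_A=\sum_nF_n^2>0$. With
$\kappa=q/\alpha m$, the probability of reaching the shell $n$ is
\cite{Bethe}
\bq
F_n^2=2^8n^7\kappa^2\Big[\frac{n^2-1}{3}+n^2\kappa^2\Big]
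\frac{[(n-1)^2+n^2\kappa^2]^{n-3}}{[(n+1)^2+n^2\kappa^2]^{n+3}}~.
\eq
In the variable $\xi=[(n-1)^2+n^2\kappa^2]/[(n+1)^2+n^2\kappa^2]$ one
has $F_n^2\,\d\kappa^2=\d\Phi_n/6n^2$, where
\begin{align*}
\Phi_n=\xi^{n-2}\Big[&(n-1)^3-2(2n^3-3n^2+3n-4)\,\xi
+\frac6n(n^4+n^2+2)\,\xi^2\\
&-2(2n^3+3n^2+3n+4)\,\xi^3+(n+1)^3\xi^4\Big]~.
\end{align*}
Evaluating this between $\xi=(n-1)^2/(n+1)^2$ and $\xi=1$ gives, with
$0^0=1$,
\begin{align}
\frac{C_{V,A}}{(\alpha m)^2}&=\sum_{n=1}^\infty\frac{2}{n^3}
\Big[1-\frac{(7n^4+6n^2+3)(n-1)^{2n-2}}{3\,(n+1)^{2n+2}}\Big]\nonumber\\
&=\frac43+\frac{512}{2187}+\frac{9}{128}+\dots=1.714~. \label{CH}
\end{align}
For $n\to\infty$ the bracket tends to $1-\frac73e^{-4}$, which is the
threshold factor found for the continuum in \cite{KSV}.

For $\alpha m\ll E\ll m$ the free cross section is
$G_F^2E^2(g_V^2+3g_A^2)/\pi$, and therefore
\bq
R_{\rm H}\simeq1-\Big(\frac{2.9~{\rm keV}}{E}\Big)^2~.
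\eq
The deficit is 8\% at 10 keV and 2\% at 20 keV. With $B=\alpha^2m/2$,
the leading term of (\ref{cross}) vanishes when $D(y)=8.03$. From
(\ref{D}) this gives $y=2.40$ for $\nu_e$ and $y=5.35$ for $\bar\nu_e$,
that is
\bq
E_\times(\nu_e)=0.61~{\rm MeV}~,\qquad
E_\times(\bar\nu_e)=1.4~{\rm MeV}~.
\eq
The hydrogen cross section is below the free one for $E<E_\times$, and
above it for $E>E_\times$.

For helium the sign of $C_{V,A}$ can be established for the correlated
ground state. We use atomic units, and define
$I_s=\int\d^3r\,\d^3r'\rho(r)\rho(r')/|\vr-\vr'|^s$ from the electron
density $\rho$. Keeping only the ground state in $P$ lowers $h_{V,A}$.
Since $\sigma_1\cdot\sigma_2=-3$ and
$\int_0^\infty\d q^2\sin(qr)/qr=2/r^2$, we have
\bq
C_V\ge2I_2-4\la r_{12}^{-2}\ra~,\qquad C_A\ge4\la r_{12}^{-2}\ra~.
\eq
Now place both electrons in the orbital $\sqrt{\rho/2}$. This trial
state has the density of $\Psi$, and its kinetic energy is no larger
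\cite{HO}. Its total energy cannot lie below that of $\Psi$, so its
repulsion energy obeys $I_1/4\ge\la r_{12}^{-1}\ra$. The Schwarz
inequality then gives $I_2\ge I_1^2/4\ge4\la r_{12}^{-1}\ra^2$. The
known values $\la r_{12}^{-1}\ra=0.9458$ and
$\la r_{12}^{-2}\ra=1.4648$ \cite{Drake} imply $C_V>1.29$ and
$C_A>5.85$. Helium therefore also has exactly one crossing.

For neon, or any closed shell atom, we describe $\Psi$ by a Slater
determinant. Keeping again only the ground state in $P$, the direct
terms in (\ref{h}) cancel and the exchange terms remain,
\bq
h_{V,A}\ge2\sum_{a,a'}\big|\la a|e^{i\vq\cdot\vr}|a'\ra\big|^2>0~,
\label{det}
\eq
where $a$ and $a'$ run over the occupied spatial orbitals. So in this
approximation $\sigma_h>0$ at all energies, and the crossing is again
unique. We have not proved the positivity of $\sigma_h$ for the exact
wave function of a general atom. The overshoot (\ref{high}) does not
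depend on it.

The size of the keV suppression can be seen by keeping only the $1s$
orbital $e^{-\zeta\alpha mr}$ in (\ref{det}). Its form factor is
$(1+q^2/4\zeta^2\alpha^2m^2)^{-2}$. With $\eta=(E/\zeta\alpha m)^2$,
and up to corrections of order $v$ and $E/m$,
\bq
1-R\;\ge\;\frac2Z\;
\frac{g_V^2(3+2\eta)(1+\eta)+g_A^2(9+7\eta+2\eta^2)}
{3\,(g_V^2+3g_A^2)(1+\eta)^3}~.
\eq
For He, with $\zeta=27/16$, the right side is 16\% at 10 keV and 4.5\%
at 20 keV. For Ne, with $\zeta=9.7$ \cite{Slater}, it is still 13\% at
20 keV. These deficits are larger than those of \cite{GPP}. A plane
wave final state counts every kinematically allowed collision as an
ionization, whereas for $q\lesssim mv$ the electron usually stays
bound.

At high energy, the binding energies 13.6 eV, 79.0 eV, 3.51 keV and
14.4 keV of H, He, Ne and Ar give in (\ref{high})
\bq
R-1=4.4\times10^{-5},\quad1.3\times10^{-4},\quad1.1\times10^{-3},
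\quad2.6\times10^{-3}~,
\eq
respectively. For argon this is comparable to the uncertainty of the
free cross section.

\vspace{0.5cm}

Since (\ref{high}) differs from (\ref{PW}), we check it by an
independent method. We obtained it by expanding in $v$ before taking
$E/m$ large, so we now reverse the order. For $E\gg m$ the process is
deep inelastic scattering on the atom. The parton cross section is
linear in the electron's light-cone momentum, and the total is given by
the gauge invariant momentum operator \cite{CS}. With $n=(1,\hat\vk)$
and the covariant derivative ${\cal D}$,
\bq
R(\infty)=\frac1{Zm}\int\d^3x\,
\big\la\bar e\,(n\cdot\gamma)\,(i\,n\cdot{\cal D})\,e\big\ra~.
\eq
The Dirac equation and the average over directions turn the integral
into
$\sum_j\la\boldsymbol\alpha_j\cdot\vp_j+\beta_jm
+\frac13\boldsymbol\alpha_j\cdot\vp_j\ra$.
For the Dirac-Coulomb Hamiltonian the first two terms sum to
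$Zm-B-\la V\ra$, and the virial theorem reads
$\sum_j\la\boldsymbol\alpha_j\cdot\vp_j\ra=-\la V\ra$. Hence
\bq
R(\infty)=1-\frac{B+\frac43\la V\ra}{Zm}~. \label{lightcone}
\eq
With $\la V\ra=-2B\,[1+O(v^2)]$ this reproduces (\ref{high}). For the
ground state of a one-electron ion, the ratio per electron is
\[
\frac{1+\frac13(Z\alpha)^2}{\sqrt{1-(Z\alpha)^2}}
=1+\frac56(Z\alpha)^2+O\big((Z\alpha)^4\big)~.
\]
The gauge invariant light-cone distribution of such an ion was studied
in \cite{Artru}.

The origin of the difference can also be identified. The combination
$V_1+2V_2$ in (\ref{PW}) is the potential energy of the struck
electron, summed over the electrons. It appears if this potential acts
before the collision but not after it. In \cite{PW2} the final state
potential produces an eikonal phase, which cancels on integration over
the ion momentum $\mathbf h$. For hydrogen (eqs.~(26, 27) there) this
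integration is performed with the weak amplitude held independent of
$\mathbf h$. However, the amplitude squared contains the product of the
final electron and neutrino momenta,
\[
p'\cdot k'\simeq E\,(m-B+\mathbf h\cdot\hat\vk)~,
\]
which depends on $\mathbf h$ at relative order $1/m$, and not $1/E$.
The gradient of the eikonal phase along the beam is the potential
itself. It shifts the mean of $\mathbf h\cdot\hat\vk$ by $-\la V\ra$,
and this cancels the potential term in (\ref{PW}). Such a cancellation
is necessary. Enclosing the atom in a large charged shell would add a
constant to the potential of each electron, but could not change the
total weak rate.

To summarize, eq.~(\ref{main}) gives the leading effect of binding on
the neutrino or antineutrino ionization cross section, from
$E\sim Z\alpha m$ upwards. Forward scattering produces a deficit that
becomes constant in absolute size, while the motion of the electrons
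produces an excess that grows with energy. The two balance at an energy
of order $m$. Beyond it the bound electrons scatter more than free
electrons at rest, by a fraction that tends to $5B/3Zm$ and is fixed by
the measured ionization energies alone.

We close with a remark on other observables. For $E\sim m$, a smooth
cut on the energy transfer can be included in $W$ without changing the
derivation. If it excludes small transfers, $\sigma_h$ drops out, and
the rate is that of free on-shell electrons with the atomic momentum
distribution. The potential term of (\ref{PW}) also enters the binding
correction used for muon-electron scattering at MUonE
\cite{PW1,Template}. The identity (\ref{shift}) does not depend on the
probe, so that correction should be re-examined as well. Doing so
requires the photon propagator and the interaction of the muon with the
atom, which we have not treated here.

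\end{document}
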